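# A short proof of the fractional diffusion limit on an interval with diffuse reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cesbron, Mellet and Puel proved that the linear Boltzmann equation on an interval, with a heavy-tailed equilibrium and diffusely reflecting walls, converges to the unique solution of a fractional Neumann problem. Their proofs of both convergence and uniqueness rest on regularity theory for the fractional Laplacian. We give a self-contained proof that needs no regularity theory. We use explicit test functions whose fractional Laplacians are polynomials. For these functions the kinetic limit follows from dominated convergence, and by the Weierstrass theorem they determine the limit.

## 1. Introduction

### 1.1 The kinetic equation

Let $\Omega=(0,1)$, $s\in(1/2,1)$ and $\nu>0$. Let $F$ be an even probability density on $\mathbb R$ such that

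$$\Theta(v):=|v|^{1+2s}F(v)\ \text{ is bounded},\qquad \Theta(v)\to\gamma>0\ \text{ as }|v|\to\infty. \tag{1}$$

Put $c_0^{-1}=\int_0^\infty vF(v)\,dv$, $n(0)=-1$ and $n(1)=1$. We consider

$$\varepsilon^{2s}\partial_tf^\varepsilon+\varepsilon v\,\partial_xf^\varepsilon=\nu\Big(F\int_{\mathbb R} f^\varepsilon\,dv-f^\varepsilon\Big),\qquad f^\varepsilon|_{t=0}=f_{in},$$

with the diffuse reflection condition

$$f^\varepsilon(t,x,v)=c_0F(v)\int_{w\,n(x)>0}f^\varepsilon(t,x,w)|w|\,dw\qquad (x\in\{0,1\},\ v\,n(x)<0).$$

Write $f^\varepsilon=Fh^\varepsilon$, $f_{in}=Fh_{in}$ and $\langle\phi\rangle=\int\phi F\,dv$. Let $\mu$ be the probability measure $F(v)\,dx\,dv$ on $\Omega\times\mathbb R$. Let $H=L^2(\mu)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Then $L^2(\Omega)\subset H$, and $h\mapsto Fh$ is an isometry from $H$ onto $L^2_{F^{-1}}(\Omega\times\mathbb R)$. Set

$$B_\varepsilon\phi=\varepsilon^{1-2s}v\,\partial_x\phi+\nu\varepsilon^{-2s}(\langle\phi\rangle-\phi).$$

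Let $\mathcal K$ be the space of $\phi\in H$ with $v\partial_x\phi\in H$ that satisfy the dual boundary condition

$$\phi(x,v)=c_0\int_{w\,n(x)<0}\phi(x,w)|w|F(w)\,dw\qquad(x\in\{0,1\},\ v\,n(x)>0).\tag{2}$$

Condition (2) says that *at each wall the outgoing trace of $\phi$ is independent of $v$, and $\langle v\phi\rangle=0$.*

As in [CMP22, Definition 1.1], $f^\varepsilon$ is a *weak solution* if $h^\varepsilon\in L^2_{loc}([0,\infty);H)$ and

$$\int_0^\infty(h^\varepsilon,\partial_t\phi+B_\varepsilon\phi)\,dt+(h_{in},\phi(0))=0\tag{3}$$

for every $\phi$ that vanishes for large $t$, satisfies (2), and has $\phi,\partial_t\phi,v\partial_x\phi\in L^2(0,\infty;H)$. Integrability in time is understood locally, because mass is conserved.

### 1.2 The limit equation

**Throughout, a continuous function $\psi$ on $[0,1]$ is extended to $\mathbb R$ by the constants $\psi(0)$ and $\psi(1)$.** Let $c=c_{1,s}$ be the normalizing constant of $(-\Delta)^s$ on $\mathbb R$, and let $\delta_y\psi(x)=\psi(x+y)-\psi(x-y)$. For $\psi\in C^s(\overline\Omega)$ define

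$$D\psi(x)=\frac{c}{2s}\int_0^\infty\delta_y\psi(x)\,\frac{dy}{y^{2s}}\quad(x\in\mathbb R),\qquad A\psi=-(D\psi)'\quad\text{in }\mathcal D'(\Omega).$$

The function $\min(1,y^s)\,y^{-2s}$ is integrable on $(0,\infty)$, so $D\psi$ is continuous. The operators $D$ and $A$ are $D_N^{2s-1}$ and $(-\Delta)^s_N$ of [CMP22, §1.4]. The test space of that paper is

$$X_0^\beta=\big\{\psi\in C^1_c([0,\infty);C^s(\overline\Omega)):\ A\psi\in L^\infty(0,\infty;C^\beta(\overline\Omega)),\ D\psi=0\text{ on }\partial\Omega\big\}.$$

**Theorem.** *Assume (1) and $|f_{in}|\le MF$ for some constant $M$. Let $f^\varepsilon$ be weak solutions, and put*

$$\rho_{in}=\int f_{in}\,dv,\qquad\kappa=c^{-1}\gamma\,\nu^{1-2s}\,\Gamma(2s+1).$$

*As $\varepsilon\to0$, the whole family $f^\varepsilon$ converges weak-$\ast$ in $L^\infty(0,\infty;L^2_{F^{-1}}(\Omega\times\mathbb R))$ to $\rho(t,x)F(v)$. For every $\beta>0$, $\rho$ is the unique function in $L^2_{loc}([0,\infty);L^2(\Omega))$ such that*

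$$\int_0^\infty(\rho,\partial_t\psi-\kappa A\psi)\,dt+(\rho_{in},\psi(0))=0\tag{4}$$

*for all $\psi\in X_0^\beta$.*

This contains the main theorem of [CMP22] (Theorem 1.4), where weak convergence in $L^\infty$ has its usual weak-$\ast$ meaning. That theorem assumes $0\le f_{in}\le MF$, $F\in L^\infty$, and $|F(v)-\gamma|v|^{-1-2s}|\le C|v|^{-1-4s}$ for $|v|\ge1$. These hypotheses imply ours.

### 1.3 Previous results

On the whole space, the limit is due to Mellet, Mischler and Mouhot [MMM]. Mellet [Me] gave a proof by test functions, and [CMT] gives recent quantitative results. For diffuse reflection in a half-space, Cesbron, Mellet and Puel [CMP20] identified the limit equation and proved convergence along subsequences. In [CMP22] they proved full convergence and uniqueness on the interval. Béthencourt and Fournier [BF] later treated strongly convex domains in dimension $d\ge2$, by a much longer argument based on excursion theory.

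The proof in [CMP22] is the only proof of the interval theorem that I know. It has three main parts.

1. *Convergence.* A general test function is controlled by the weighted Schauder estimates of Ros-Oton and Serra [RS]. These are combined with second-order kernel asymptotics and a splitting of the singular integral into three regions.
2. *Boundary condition.* The test function is corrected by solving a linear system that couples the two walls and must be shown to be nondegenerate.
3. *Uniqueness.* Test functions are built from the Neumann resolvent. This uses the existence theory of [CMP20], a maximum principle for the resolvent, and the $C^s$ boundary regularity theorem of [RS].

### 1.4 What is new

The main contribution is a simpler proof. We pass to the limit only for test functions $u$ with

$$u'(x)=(x(1-x))^{s-1}\times\text{a polynomial}.$$

Their boundary behaviour can be read off from this formula, so part 1 reduces to dominated convergence. Part 2 becomes the subtraction of an explicit cutoff at each wall. Their images under $A$ include all polynomials of mean zero, so part 3 follows from the Weierstrass theorem and a one-line energy inequality.

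No result of [CMP20], [CMP22] or [RS] is used. The classical kinetic maximum principle is also proved, in the appendix. As by-products, the second-order assumption on the tail of $F$ disappears and every $\beta>0$ is allowed.

Several ideas are borrowed, and we prove what we need of each. The auxiliary function $\Phi_\varepsilon$ of Section 3 is Mellet's [Me]. The extension by constants and the zero-flux reading of (2) come from [CMP20, CMP22]. The polynomial property behind Lemma 1 is classical: it goes back to Pólya and Szegő [PS], and [ABBM, §3] gives a modern account. Checking convergence only on a core of the limit operator is the principle of the Trotter–Kato theorem [EN].

## 2. Explicit test functions

Let $V$ be the space of absolutely continuous functions $u$ on $[0,1]$ such that $u'(x)=(x(1-x))^{s-1}p(x)$ for some polynomial $p$. Then $V\subset C^s(\overline\Omega)$. Let

$$U=\{u\in V:\ Du(0)=Du(1)=0\}.$$

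Since $\delta_yu(x)=\int_{|z-x|<y}u'(z)\,dz$, Fubini's theorem gives

$$Du(x)=\frac{c}{2s(2s-1)}\int_0^1|x-z|^{1-2s}u'(z)\,dz\qquad(u\in V,\ x\in\mathbb R\setminus\{0,1\}).\tag{5}$$

**Lemma 1.** *The operator $A$ maps $U$ onto the space of polynomials with mean zero on $\Omega$.*

*Proof.* Fix $x\in(0,1)$. With principal branches, the function

$$W(z)=z^{-1}(1-1/z)^{s-1}(1-x/z)^{1-2s}$$

is holomorphic on $\mathbb C\setminus[0,1]$. Its boundary values $W(y\pm i0)$ have modulus $(y(1-y))^{s-1}|x-y|^{1-2s}$. Their arguments are $\pm\pi(s-1)$ for $x<y<1$, and $\mp\pi s$ for $0<y<x$. In both cases,

$$W(y-i0)-W(y+i0)=2i\sin(\pi s)\,(y(1-y))^{s-1}|x-y|^{1-2s}.$$

Integrate $z^nW(z)/(2\pi i)$ over a large circle and collapse the contour onto $[0,1]$. This is allowed because the singularities at $0$, $x$ and $1$ have exponents greater than $-1$. Comparing with the Laurent expansion at infinity gives

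$$\frac{\sin\pi s}{\pi}\int_0^1|x-y|^{1-2s}(y(1-y))^{s-1}y^n\,dy=(-1)^n\sum_{k=0}^n\binom{s-1}{n-k}\binom{1-2s}{k}x^k.\tag{6}$$

The right side has degree exactly $n$, because $1-2s<0$. By (5) and the continuity of $Du$, the map $u\mapsto Du|_{[0,1]}$ sends $V$ onto the space of all polynomials. It therefore sends $U$ onto the polynomials vanishing at $0$ and $1$. Their derivatives are exactly the polynomials of mean zero. ∎

The only estimate we need on $u\in V$ is

$$\|\delta_yu\|_{L^\infty(\mathbb R)}+\|\delta_yu'\|_{L^1(\mathbb R)}\le C\min(1,y^s)\qquad(y>0).\tag{7}$$

The bound on the first term holds because $u\in C^s$. The second term is at most $2\|u'\|_{L^1}$. To bound it by $Cy^s$, let $d(x)=\operatorname{dist}(x,\{0,1\})$. Then $|u'|\le Cd^{s-1}$ and $|u''|\le Cd^{s-2}$ on $\mathbb R\setminus\{0,1\}$. Use the triangle inequality where $d\le2y$ and the mean value theorem where $d>2y$:

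$$\|\delta_yu'\|_{L^1(\mathbb R)}\le C\int_{d\le3y}d^{s-1}\,dx+Cy\int_{d>2y}d^{s-2}\,dx\le Cy^s.$$

In particular, $Du$ can be differentiated under the integral sign in its definition, and $(Du)'\in L^1(\mathbb R)$.

## 3. Kinetic test functions

**Lemma 2.** *For every $u\in U$ there are $\phi_\varepsilon\in\mathcal K$, $0<\varepsilon<1$, such that $\phi_\varepsilon\to u$ and $B_\varepsilon\phi_\varepsilon\to-\kappa Au$ in $L^1(\mu)$.*

*Proof.* Define

$$\Phi_\varepsilon(x,v)=\int_0^\infty e^{-z}\,u(x+\varepsilon zv/\nu)\,dz,\qquad j_\varepsilon(x)=\varepsilon^{1-2s}\langle v\Phi_\varepsilon\rangle .$$

Then $\Phi_\varepsilon\to u$ pointwise and boundedly. The outgoing traces of $\Phi_\varepsilon$ are the constants $u(0)$ and $u(1)$. Integration by parts in $z$ gives $\varepsilon v\partial_x\Phi_\varepsilon=\nu(\Phi_\varepsilon-u)$. Hence $v\partial_x\Phi_\varepsilon$ is bounded for each $\varepsilon$, and

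$$B_\varepsilon\Phi_\varepsilon=\nu\varepsilon^{-2s}(\langle\Phi_\varepsilon\rangle-u)=j_\varepsilon'.$$

In the integral defining $j_\varepsilon$, pair $v$ with $-v$ and substitute $y=\varepsilon zv/\nu$. This gives

$$j_\varepsilon(x)=\int_0^\infty\delta_yu(x)\,k(y/\varepsilon)\,\frac{dy}{y^{2s}},\qquad k(r)=\nu^{1-2s}\int_0^\infty e^{-z}z^{2s-1}\,\Theta(\nu r/z)\,dz.$$

By (1), $k$ is bounded and tends at infinity to $k_\infty=\gamma\nu^{1-2s}\Gamma(2s)=\kappa c/(2s)$. So (7) and dominated convergence give

$$\|j_\varepsilon-\kappa Du\|_{L^\infty}+\|j_\varepsilon'-\kappa(Du)'\|_{L^1}\le C\int_0^\infty|k(y/\varepsilon)-k_\infty|\,\frac{\min(1,y^s)}{y^{2s}}\,dy\longrightarrow0 .$$

Thus $B_\varepsilon\Phi_\varepsilon\to-\kappa Au$ in $L^1(\mu)$. Since $u\in U$, the wall fluxes $j_\varepsilon(0)$ and $j_\varepsilon(1)$ tend to $0$.

It remains to cancel these fluxes. Fix a bounded function $\chi(v)$, compactly supported in $(0,\infty)$, with $\langle v\chi\rangle=1$. Set

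$$\zeta_0(x,v)=\varepsilon^{2s-1}\chi(v)\,(1-x/\varepsilon)_+,\qquad\zeta_1(x,v)=-\zeta_0(1-x,-v).$$

The outgoing traces of $\zeta_i$ vanish. Its flux $\varepsilon^{1-2s}\langle v\zeta_i\rangle$ equals $1$ at $x=i$ and $0$ at the other wall. Therefore

$$\phi_\varepsilon:=\Phi_\varepsilon-j_\varepsilon(0)\,\zeta_0-j_\varepsilon(1)\,\zeta_1\in\mathcal K.$$

The function $B_\varepsilon\zeta_i$ is bounded by $C/\varepsilon$ and vanishes for $|x-i|>\varepsilon$. Hence $\zeta_i$ and $B_\varepsilon\zeta_i$ are bounded in $L^1(\mu)$, uniformly in $\varepsilon$. As $j_\varepsilon(i)\to0$, the correction changes neither limit. ∎

## 4. The explicit test functions suffice

Let $L^2_0$ be the space of functions in $L^2(\Omega)$ with mean zero, and let

$$N=\{\psi\in C^s(\overline\Omega):\ A\psi\in L^2(\Omega),\ D\psi(0)=D\psi(1)=0\}.$$

Then $U\subset N$, and $A$ maps $N$ into $L_0^2$.

**Lemma 3.** *There is a bounded, symmetric, nonnegative operator $G$ on $L^2_0$ such that $Gq\in U$ and $AGq=q$ for every polynomial $q\in L_0^2$. Moreover,*

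$$(Gq,A\psi)=(q,\psi)\qquad(q\in L^2_0,\ \psi\in N).\tag{8}$$

*Proof.* Let $u\in U$ and $\psi\in N$. We have Green's formula

$$(u,A\psi)=\int_{\mathbb R}u'\,D\psi\,dx=-\int_{\mathbb R}\psi\,(Du)'\,dx=(Au,\psi).\tag{9}$$

The first equality is integration by parts on $\Omega$. The second follows from $\int u'\,\delta_y\psi=-\int\psi\,\delta_yu'$ and Fubini's theorem, which applies by (7) and $\psi\in C^s$. For the third, note that $\psi$ is constant on each exterior half-line. These half-lines contribute nothing, because $Du$ vanishes at $0$ and $1$ and, by (5), at $\pm\infty$.

Now take $\psi=u$ in (9). Insert (5) and the elementary identity

$$\frac{|x-z|^{1-2s}}{2s(2s-1)}=\iint_{a<b}\mathbf 1_{(a,b)}(x)\,\mathbf 1_{(a,b)}(z)\,\frac{da\,db}{(b-a)^{1+2s}}.$$

Fubini's theorem applies by (6) with $n=0$. With $\bar u$ the mean of $u$ on $\Omega$, we obtain

$$(u,Au)=c\iint_{a<b}\frac{(u(b)-u(a))^2}{(b-a)^{1+2s}}\,da\,db\ \ge\ c\iint_{0<a<b<1}(u(b)-u(a))^2\,da\,db=c\,\|u-\bar u\|^2.$$

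By this inequality and Lemma 1, each polynomial $q\in L^2_0$ has exactly one preimage $Gq\in U\cap L_0^2$ under $A$, and $c\|Gq\|^2\le(Gq,q)$. By the Weierstrass theorem, $G$ extends to a bounded nonnegative operator on $L^2_0$. Taking $u=Gq$ in (9) gives (8) for polynomials $q$, and hence for all $q\in L_0^2$. Taking $\psi=Gp$ in (8), with $p\in L^2_0$ a polynomial, shows that $G$ is symmetric. ∎

Call $\psi(t,x)=\eta(t)u(x)$ *elementary* if $\eta\in C_c^1([0,\infty))$ and $u\in U$. Since $Au$ is a polynomial, elementary functions belong to every $X_0^\beta$.

**Lemma 4.** *Let $\rho_{in}\in L^2(\Omega)$. At most one $\rho\in L^2_{loc}([0,\infty);L^2(\Omega))$ satisfies (4) for all elementary $\psi$. Such a $\rho$ satisfies (4) for all $\psi\in X_0^\beta$ and all $\beta>0$.*

*Proof.* A constant satisfies (4), with itself as initial datum, for every $\psi\in X_0^\beta$. So we may subtract a constant and assume $\rho_{in}\in L^2_0$.

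Put $R(t)=\int_0^t\rho(r)\,dr$. For elementary test functions, (4) says that for each $u\in U$,

$$(\rho(t),u)+\kappa\,(R(t),Au)=(\rho_{in},u)\qquad\text{for a.e. }t.$$

Taking $u=1$ shows that $\rho(t)\in L^2_0$. Next take $u=Gq$, with $q$ ranging over a countable dense set of polynomials in $L_0^2$. This gives

$$G\rho(t)=G\rho_{in}-\kappa R(t)\qquad\text{for a.e. }t.\tag{10}$$

*Uniqueness.* By linearity we may assume $\rho_{in}=0$. Then (10) gives

$$\frac\kappa2\,\frac{d}{dt}\|R\|^2=\kappa(R,\rho)=-(G\rho,\rho)\le0.$$

Hence $R=0$, and so $\rho=0$.

*General test functions.* Let $\psi\in X^\beta_0$. For $\tau>0$ put $g_\tau(t)=\tau^{-1}\int_t^{t+\tau}A\psi(r)\,dr$. This function is Lipschitz with values in $L^2_0$, and it vanishes for large $t$. Integrate the derivative of $t\mapsto(G\rho_{in}-\kappa R(t),g_\tau(t))$ over $(0,\infty)$. By (10) and (8), the result is

$$\int_0^\infty\Big(\rho(t),\ \frac{\psi(t+\tau)-\psi(t)}{\tau}-\kappa g_\tau(t)\Big)dt+\frac1\tau\int_0^\tau(\rho_{in},\psi(r))\,dr=0.$$

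As $\tau\to0$, the difference quotient tends uniformly to $\partial_t\psi$, and $g_\tau\to A\psi$ in $L^2((0,\infty)\times\Omega)$. This gives (4). ∎

## 5. Proof of the theorem

By the kinetic maximum principle (see the appendix), $|h^\varepsilon|\le M$. So every sequence $\varepsilon\to0$ has a subsequence along which $h^\varepsilon$ converges weak-$\ast$ in $L^\infty(dt\,d\mu)$ to some $h$. Let $\eta\in C_c^1([0,\infty))$.

First test (3) with $\varepsilon^{2s}\eta(t)\phi(x,v)$, where $\phi\in C_c^\infty(\Omega\times\mathbb R)$. Only the collision term survives in the limit, so

$$\int_0^\infty\eta\,(\langle h\rangle-h,\phi)\,dt=0.$$

Hence $h=\langle h\rangle$ is a function $\rho(t,x)$.

Next let $u\in U$, and test (3) with $\eta\phi_\varepsilon$, where $\phi_\varepsilon$ is given by Lemma 2. The $L^1$ convergences in that lemma yield

$$\int_0^\infty(\rho,\ \eta'u-\kappa\eta Au)\,dt+\eta(0)(\rho_{in},u)=0.$$

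So $\rho$ satisfies (4) for all elementary test functions. By Lemma 4, it satisfies (4) on every $X_0^\beta$, and for each $\beta$ it is the only function that does so.

In particular the limit does not depend on the subsequence, so the whole family converges. Since $L^1(0,\infty;H)\subset L^1(dt\,d\mu)$, the convergence also holds weak-$\ast$ in $L^\infty(0,\infty;H)$. Multiplying by $F$ gives the theorem. ∎

## Appendix. The kinetic maximum principle

The following fact is classical, and [CMP22] also relies on it. We include a proof to show that it holds for every weak solution in the sense of (3).

**Lemma A.** *If $|h_{in}|\le M$, then every weak solution satisfies $|h^\varepsilon|\le M$ almost everywhere.*

We use two textbook facts about strongly continuous semigroups on $H$ [EN, Chapters II and III].

- Suppose $T$ is densely defined, $(T\phi,\phi)\le0$, and $\lambda-T$ is onto for all $\lambda>0$. Then $T$ generates a contraction semigroup (Lumer–Phillips). This semigroup preserves positivity if the resolvents $(\lambda-T)^{-1}$ do.
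- Adding a bounded positivity-preserving operator, or a real multiple of the identity, to the generator of a positivity-preserving semigroup gives another such generator (Dyson–Phillips series).

*Proof.* Let $T=v\partial_x$, with the dense domain $\mathcal K$. For $\phi\in\mathcal K$, let $a$ and $b$ be its outgoing values at $0$ and $1$. Jensen's inequality in (2) gives

$$2(T\phi,\phi)=\int_0^\infty\big(b^2-\phi(0,v)^2\big)vF\,dv+\int_{-\infty}^0\big(a^2-\phi(1,v)^2\big)|v|F\,dv\le\frac{b^2-a^2}{c_0}+\frac{a^2-b^2}{c_0}=0.$$

Let $\lambda>0$ and $g\in H$. The solution of $\lambda\phi-v\partial_x\phi=g$ with outgoing values $a,b$ is

$$\phi(x,v)=\begin{cases}b\,e^{-\lambda(1-x)/v}+v^{-1}\displaystyle\int_x^1e^{-\lambda(y-x)/v}g(y,v)\,dy,&v>0,\\[8pt] a\,e^{-\lambda x/|v|}+|v|^{-1}\displaystyle\int_0^xe^{-\lambda(x-y)/|v|}g(y,v)\,dy,&v<0.\end{cases}$$

It belongs to $H$ by Young's inequality in $x$. Condition (2) becomes

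$$a=\theta b+\ell_0,\qquad b=\theta a+\ell_1,\qquad\theta=c_0\int_0^\infty e^{-\lambda/v}vF\,dv\in(0,1),$$

where $\ell_0$ and $\ell_1$ are $\mu$-integrals of $g$ against bounded nonnegative weights. This system has a unique solution, which is nonnegative if $g\ge0$.

By the two facts above, $B_\varepsilon$ with domain $\mathcal K$ generates a positivity-preserving semigroup $S(t)$. The wall fluxes vanish on $\mathcal K$, so $(1,B_\varepsilon\phi)=0$ for $\phi\in\mathcal K$. Hence $(1,S(t)g)=(1,g)$ for all $g\in H$.

For $g\in\mathcal K$ and $\eta\in C_c^\infty((0,\infty))$, the function $\phi(t)=\int_0^\infty\eta(t+r)S(r)g\,dr$ is admissible in (3). It satisfies $\partial_t\phi+B_\varepsilon\phi=-\eta g$, so

$$\int_0^\infty\eta(t)\,(h^\varepsilon(t),g)\,dt=\int_0^\infty\eta(t)\,(h_{in},S(t)g)\,dt.$$

Thus $h^\varepsilon(t)=S(t)^*h_{in}$ for almost every $t$. For such $t$ and every $g\ge0$ in $H$,

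$$|(h^\varepsilon(t),g)|\le M(1,S(t)g)=M(1,g).$$

This proves $|h^\varepsilon|\le M$. ∎
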